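\documentclass[]{amsart}

\usepackage{amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Composition Semigroups between $H^\infty$ and the Bloch Space]
{Composition Semigroups between $H^\infty$ and the Bloch Space: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 47B33; Secondary: 47D06, 30H30, 30H35}
\keywords{Composition semigroups, strong continuity, BMOA, Bloch space.}

\begin{abstract}
We give a short proof of the theorem of Anderson, Jovovic and Smith that no nontrivial composition semigroup is strongly continuous on a Banach space lying between $H^\infty$ and the Bloch space, such as BMOA. The only function theory needed is that a nonzero bounded analytic function has nonzero radial limits almost everywhere, and the argument applies to any sequence of self-maps of the disk other than the identity. A variant gives a lower bound that holds at all small times.
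\end{abstract}
\maketitle

\section{Introduction}

Write $\D$ for the open unit disk. By a \textit{semigroup} we mean a family $\{\phi_t\}_{t\ge0}$ of analytic self-maps of $\D$ such that
\begin{enumerate}
\item[(SG1)] $\phi_0(z)=z$ on $\D$;
\item[(SG2)] $\phi_s\circ\phi_t=\phi_{s+t}$ whenever $s,t\ge0$;
\item[(SG3)] $\phi_t(z)$ is jointly continuous in $t$ and $z$.
\end{enumerate}
It is \textit{nontrivial} if some $\phi_t$ differs from the identity.

Throughout, $X$ is a Banach space of analytic functions on $\D$, which as usual includes the requirement that point evaluations be bounded. The semigroup \textit{acts} on $X$ if each operator $C_tf=f\circ\phi_t$ is bounded on $X$. In that case $[\phi_t,X]$ stands for the largest closed subspace on which $\{C_t\}$ is strongly continuous, so every $f\in[\phi_t,X]$ satisfies
\begin{equation}\label{sc}
\lim_{t\to0^+}\|f\circ\phi_t-f\|_X=0.
\end{equation}

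The question of when $[\phi_t,X]=X$ goes back to Berkson and Porta \cite{BP}; see also the survey \cite{Sis}. For a nontrivial semigroup, the earlier answers include the following:
\begin{enumerate}
\item[(i)] equality holds for the Hardy spaces $H^p$, $1\le p<\infty$ \cite{BP};
\item[(ii)] equality fails for $H^\infty$ and for the Bloch space $\B$, by a theorem of Lotz on Grothendieck spaces with the Dunford--Pettis property \cite{Bla2}, \cite{Lotz}.
\end{enumerate}
Lotz's theorem does not apply to BMOA. Anderson, Jovovic and Smith settled that case, together with all other intermediate spaces.

\begin{thm}\label{main}\cite[Theorem 1.1]{AJS}
If $H^\infty\subseteq X\subseteq\B$ and $\{\phi_t\}$ is a nontrivial semigroup acting on $X$, then $[\phi_t,X]\subsetneqq X$. This holds in particular for $X=\mathrm{BMOA}$.
\end{thm}

Their plan is to take a bounded function that behaves badly along one radius, to arrange that $\phi_t$ carries this radius to a place where the function behaves well, and to estimate the Bloch norm of $f\circ\phi_t-f$. The function is an interpolating Blaschke product. The radius is found from the Koenigs model and the theory of prime ends, in four cases, according to where the Denjoy--Wolff point lies and whether the $\phi_t$ are automorphisms. The extension to weighted semigroups by Gallardo-Guti\'errez, Siskakis and Yakubovich \cite{GSY} rests on that analysis and on further interpolating products. Galanopoulos, Merch\'an and Siskakis \cite{GMS} adapted the four cases to Morrey spaces, with negative powers of $1-\bar\zeta z$ as test functions. For other scales of spaces see \cite{CM} and \cite{DG}.

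We keep the plan of \cite{AJS} and remove the search for the radius. To contradict (\ref{sc}) one needs only a sequence of times, as in \cite{GSY}. Our observation is that for a sequence of maps \textit{almost every} radius will do. With an imaginary power of $1-\bar\zeta z$ as the test function, no estimate of $\phi_t'$ is needed either. The resulting proof has no cases, and it makes no use of the Koenigs model, the generator, univalence, prime ends, Blaschke products, or even (SG3). Its ingredients are classical. The function $(1-z)^i$ is the standard example of a bounded analytic function lacking a radial limit. That distinct self-maps have distinct boundary values almost everywhere is familiar from the isolation theorems for composition operators in \cite{Ber} and \cite{SS}.

The argument in \cite{AJS} also yields a lower bound at all small times. Theorem \ref{main} does not require this, but our method recovers it too.

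\begin{thm}\label{alltimes}{\rm (Cf.\ \cite[Theorem 3.1]{AJS}.)}
For each nontrivial semigroup $\{\phi_t\}$ there are $f\in H^\infty$ and $\tau>0$ with
$$\|f\circ\phi_t-f\|_\B\ge2,\qquad 0<t\le\tau.$$
\end{thm}

Here we do use the Koenigs model, but we need no theorem about boundary behavior, and again there are no cases.

Section \ref{background} lists the standard facts we quote. Theorem \ref{main} is proved in Section \ref{mainsec}, by way of a statement about arbitrary sequences of self-maps. Section \ref{allsec}, on which that proof does not depend, contains the proof of Theorem \ref{alltimes} and an example.

\section{Background}\label{background}

The space $H^\infty$ consists of the bounded analytic functions on $\D$, with the supremum norm. An analytic function $g$ on $\D$ belongs to $\B$ when
$$\beta(g)=\sup_{z\in\D}\,(1-|z|^2)|g'(z)|<\infty,$$
and $\|g\|_\B=|g(0)|+\beta(g)$. All we need to know about the Banach space BMOA is that $H^\infty\subset\mathrm{BMOA}\subset\B$; see \cite{Zh}.

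Put
$$r_k=1-e^{-k},\qquad k=0,1,2,\dots.$$
For $g\in\B$ and $\zeta\in\partial\D$, integration of $g'$ along the radius gives
\begin{equation}\label{step}
|g(r_{k+1}\zeta)-g(r_k\zeta)|\le\beta(g)\int_{r_k}^{r_{k+1}}\frac{dr}{1-r}=\beta(g).
\end{equation}

Apart from the Closed Graph Theorem, the only result quoted in the proof of Theorem \ref{main} is the following theorem of Fatou and of F. and M. Riesz.

\begin{thm}\label{fatou}\cite[Theorem 2.2]{Dur}
If $u\in H^\infty$ is not identically zero, then for almost every $\zeta\in\partial\D$ the limit $\lim_{r\to1^-}u(r\zeta)$ exists and is not zero.
\end{thm}

Two more facts are used only for Theorem \ref{alltimes}. First, by the Schwarz--Pick lemma, every analytic $\omega:\D\to\D$ satisfies
\begin{equation}\label{pick}
\beta(g\circ\omega)\le\beta(g),\qquad g\in\B.
\end{equation}
The second is the Koenigs model; see \cite{BP}, \cite[Section 3]{Sis} or \cite[Chapter 9]{BCD}. For each nontrivial semigroup there are a conformal map $h$ of $\D$ onto a domain $\Omega\subset\C$ containing $0$, and a constant $c\ne0$, such that
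\begin{equation}\label{model}
h\circ\phi_t=L_t\circ h,\qquad t\ge0,
\end{equation}
where $\{L_t\}_{t\in\mathbb R}$ is one of the two groups $L_t(w)=e^{-ct}w$ and $L_t(w)=w+ct$. In particular, $L_t(\Omega)\subseteq\Omega$ for $t\ge0$.

\section{Proof of Theorem \ref{main}}\label{mainsec}

For $\zeta\in\partial\D$ define, using the principal logarithm,
$$f_\zeta(z)=(1-\bar\zeta z)^{i\pi}=\exp\bigl(i\pi\log(1-\bar\zeta z)\bigr).$$
Since $\re(1-\bar\zeta z)>0$ on $\overline\D\setminus\{\zeta\}$, the function $f_\zeta$ is continuous on that set and bounded there by $e^{\pi^2/2}$. Thus $f_\zeta\in H^\infty$. Also,
$$f_\zeta(r_k\zeta)=e^{-i\pi k}=(-1)^k.$$

\begin{thm}\label{sequence}
Let $\psi_1,\psi_2,\dots$ be analytic self-maps of $\D$, none of which is the identity. Then for almost every $\zeta\in\partial\D$,
$$\|f_\zeta\circ\psi_n-f_\zeta\|_\B\ge2\qquad\text{for all }n.$$
\end{thm}

\begin{proof}
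Apply Theorem \ref{fatou} to each of the functions $\psi_n(z)-z$. A countable union of null sets is null, so for almost every $\zeta$, every $\psi_n$ has a radial limit at $\zeta$ that lies in $\overline\D\setminus\{\zeta\}$. Fix such a $\zeta$, fix $n$, and let $g=f_\zeta\circ\psi_n-f_\zeta\in H^\infty$.

Because $f_\zeta$ is continuous on $\overline\D\setminus\{\zeta\}$, the sequence $f_\zeta(\psi_n(r_k\zeta))$ converges as $k\to\infty$. On the other hand, $f_\zeta(r_k\zeta)=(-1)^k$. Hence, by (\ref{step}),
\[
\|g\|_\B\ge\lim_{k\to\infty}|g(r_{k+1}\zeta)-g(r_k\zeta)|=2.\qedhere
\]
\end{proof}

\noindent{\bf\em Proof of Theorem \ref{main}:}
Choose $a>0$ so that $\phi_a$ is not the identity. The $n$th iterate of $\phi_{a/n}$ is $\phi_a$, so no $\phi_{a/n}$ is the identity. Theorem \ref{sequence} therefore provides $f\in H^\infty\subseteq X$ with $\|f\circ\phi_{a/n}-f\|_\B\ge2$ for all $n$. Convergence in either $X$ or $\B$ implies pointwise convergence, so the inclusion $X\subseteq\B$ has closed graph, and thus has a finite norm $M>0$. Then
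$$\|f\circ\phi_{a/n}-f\|_X\ge 2/M,\qquad n\ge1.$$
So (\ref{sc}) fails, and $f\in X\setminus[\phi_t,X]$.
\hfill$\square$

\section{Proof of Theorem \ref{alltimes} and an Example}\label{allsec}

We cannot discard a null set for each of uncountably many times. Instead we form the imaginary power in the domain $\Omega$, where the motion is explicit. The choice of a boundary point nearest to the origin is borrowed from \cite{AJS}.

\medskip

\noindent{\bf\em Proof of Theorem \ref{alltimes}:}
Let $h$, $\Omega$ and $L_t$ be as in (\ref{model}). By Liouville's theorem $\Omega\ne\C$. Let $p$ be a point of $\C\setminus\Omega$ of least modulus, so that $p\ne0$ and $p\D\subseteq\Omega$. The orbit $s\mapsto L_s(p)$ has velocity $v\in\{-cp,c\}$ at $s=0$, and $v\neq0$. Hence there is $\tau>0$ such that
\begin{equation}\label{monotone}
s\mapsto\re\bigl(L_s(p)/v\bigr)\quad\text{is strictly increasing on }[-\tau,\tau].
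\end{equation}
Let $\Gamma$ be the arc $\{L_s(p):-\tau\le s\le0\}$, running from $q=L_{-\tau}(p)$ to $p$. It does not meet $\Omega$, since $L_s(p)\in\Omega$ with $s\le0$ would give $p\in L_{-s}(\Omega)\subseteq\Omega$.

The function
$$\ell(w)=\int_\Gamma\frac{d\xi}{\xi-w},\qquad w\in\C\setminus\Gamma,$$
is an analytic logarithm of $(p-w)/(q-w)$, and $\im\ell(w)$ is the change in $\arg(\xi-w)$ along $\Gamma$. By (\ref{monotone}), the line through $w$ perpendicular to $v$ meets $\Gamma$ at most once. So some ray from $w$ misses $\Gamma$, and $|\im\ell(w)|\le2\pi$.

For $0\le r<1$, the function $\ell(rp)-\log(1-r)$ is a continuous logarithm of $p/(q-rp)$. Since $q\ne p$, it has a finite limit $\alpha$ as $r\to1^-$. Set
$$F=\exp\bigl(i\pi(\ell-\alpha)\bigr),\qquad f=F\circ h,\qquad \omega(z)=h^{-1}(pz).$$
Then $F$ is bounded and analytic on $\C\setminus\Gamma\supseteq\Omega$, so $f\in H^\infty$. Moreover $\omega$ is an analytic self-map of $\D$, and
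$$f(\omega(r_k))=F(r_kp)=(-1)^k+o(1),\qquad k\to\infty.$$
If $0<t\le\tau$, then $L_t(p)\notin\Gamma$ by (\ref{monotone}), and therefore
$$f\bigl(\phi_t(\omega(r_k))\bigr)=F(L_t(r_kp))\to F(L_t(p)),\qquad k\to\infty.$$
For $g=f\circ\phi_t-f$, the inequalities (\ref{pick}) and (\ref{step}) now give
$$\|g\|_\B\ge\beta(g\circ\omega)\ge\lim_{k\to\infty}|g(\omega(r_{k+1}))-g(\omega(r_k))|=2,$$
as claimed.
\hfill$\square$

\medskip

We end by showing that the exceptional set in Theorem \ref{sequence} need not be empty. The same example reproves \cite[Proposition 4.3]{AJS}, that $[\phi_t,H^\infty]$ can differ from the disk algebra $A$ of analytic functions extending continuously to $\overline\D$. That paper uses the same semigroup with a Blaschke product. The computation below appears for real exponents in \cite{GMS}.

\begin{prop}
If $\phi_t(z)=1-e^{-t}(1-z)$, then $f_1\in[\phi_t,H^\infty]\setminus A$.
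\end{prop}

\begin{proof}
We have $f_1\circ\phi_t=e^{-i\pi t}f_1$, so $\{C_t\}$ is strongly continuous on the span of $f_1$. Since $f_1(r_k)=(-1)^k$, the function $f_1$ has no limit at $1$.
\end{proof}

\end{document}
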